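\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,ytableau}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\pro}{\mathfrak{pro}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\pp}{\mathsf{PP}}
\newcommand{\Nar}{\mathrm{Nar}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ba}{\mathsf a}\newcommand{\bb}{\mathsf b}\newcommand{\bc}{\mathsf c}
\newcommand{\be}{\mathsf e}\newcommand{\bff}{\mathsf f}\newcommand{\bg}{\mathsf g}
\newcommand{\bp}{\mathsf p}\newcommand{\bu}{\mathsf u}\newcommand{\bv}{\mathsf v}
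\newcommand{\bw}{\mathsf w}

\begin{document}

\title{Orbits of plane partitions of classical Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E18; Secondary 05A15, 06A07}
\keywords{plane partition, rowmotion, increasing tableau, promotion, web, minuscule poset, cyclic sieving phenomenon}

\begin{abstract}
Rowmotion permutes the plane partitions of height at most $k$ over a minuscule poset, and one may ask whether their generating function is a cyclic sieving polynomial for this action. D.~Rush and X.~Shi (2013) showed that it is when $k\le 2$. H.~Mandel and O.~Pechenik (2018) settled all heights for the two exceptional posets and the propellers.

We answer the question for every minuscule poset and every height, and we determine exactly when rowmotion has its expected order. In particular, we prove the conjecture of K.~Dilks, O.~Pechenik, and J.~Striker (2017) that rowmotion on plane partitions in an $a\times b\times 3$ box has order $a+b+2$, and the conjecture of Rush and Shi that cyclic sieving holds for shifted staircases at height $3$. The main tool is a family of planar webs with marked faces, on which $K$-promotion of three-row increasing tableaux becomes rotation.
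\end{abstract}

\maketitle

\section{Introduction}

The order ideals of a \emph{minuscule poset} index the Schubert cells of a minuscule flag variety, and the plane partitions over such a poset are counted by a product formula. This paper concerns their orbits under \textbf{rowmotion} $\Psi$, which sends an order ideal to the ideal generated by the minimal elements of its complement \cite{CF,SW}.

Let $P$ be minuscule and $k\ge1$. Write $\pp^k(P)$ for the set of order ideals of $P\times\mathbf k$, and put $f_P^k(q)=\sum_{I\in\pp^k(P)}q^{|I|}$. The $\Psi$-orbit of the empty ideal has size
\[ m=k+\rk(P)+1, \]
which we call the \textbf{expected order}. We say that $(P,k)$ \textbf{sieves} if $f_P^k$ is a cyclic sieving polynomial for $\Psi$, in the sense of V.~Reiner, D.~Stanton, and D.~White \cite{RSW}. That is, whenever $d$ divides the order $o$ of $\Psi$, the value of $f_P^k$ at a primitive $d$th root of unity is the number of fixed points of $\Psi^{o/d}$.

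D.~Rush and X.~Shi \cite{RS} proved that $(P,k)$ sieves for $k\le2$. H.~Mandel and O.~Pechenik \cite{MP} treated all heights for three of the five families. The Cayley--Moufang poset $P_{CM}$ always sieves, the Freudenthal poset $P_F$ sieves exactly when $k\le4$, and the propellers always sieve (the last fact is originally due to Rush and Shi).

This leaves the rectangles $\mathbf a\times\mathbf b$ and the shifted staircases $S_n$. Here computation had shown that $(\mathbf3\times\mathbf3,3)$ and $(S_6,4)$ do not sieve \cite{RS}, and that $\Psi^m\neq1$ on $\pp^4(\mathbf4\times\mathbf4)$ \cite{Pe1,DPS}. Later work \cite{PP,Pe3} established divisibility properties of the orbit sizes, but did not find the order. Two conjectures address the first open height.

\begin{conjecture}[{\cite[\S4]{DPS}; see also \cite{PPS}}]\label{conj:dps}
The order of $\Psi$ on $\pp^3(\mathbf a\times\mathbf b)$ is $a+b+2$.
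\end{conjecture}

\begin{conjecture}[{\cite[\S9]{RS}}]\label{conj:rs}
The pair $(S_n,3)$ sieves for every $n$.
\end{conjecture}

We prove both, as parts of a complete classification. For rectangles, $P\times\mathbf k$ is symmetric in $a,b,k$, so we may assume that $k$ is the smallest of the three.

\begin{theorem}\label{thm:sieve}
Let $P$ be minuscule and $k\ge1$.
\begin{enumerate}
\item If $P=\mathbf a\times\mathbf b$ with $a,b\ge k$, then $(P,k)$ sieves if and only if $k\le2$, or $k=3$ and $\gcd(a+1,b+1)=1$.
\item If $P=S_n$, then $(P,k)$ sieves if and only if $k\le3$, or $n\le4$, or $n=5$ and $k\not\equiv5\pmod7$.
\item If $P$ is a propeller or $P_{CM}$, then $(P,k)$ sieves. The pair $(P_F,k)$ sieves if and only if $k\le4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:order}
Let $P$ be minuscule and $k\ge1$. The order of $\Psi$ on $\pp^k(P)$ is $m$, except in the following cases, where it is larger:
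\begin{itemize}
\item $P=\mathbf a\times\mathbf b$ with $a,b,k\ge4$;
\item $P=S_n$ with $n\ge6$ and $k\ge4$;
\item $P=P_F$ with $k\ge5$.
\end{itemize}
\end{theorem}

The statements about propellers, $P_{CM}$ and $P_F$ are quoted from \cite{MP}. The new results are:
\begin{itemize}
\item Conjectures~\ref{conj:dps} and~\ref{conj:rs};
\item the criterion $\gcd(a+1,b+1)=1$ for rectangles at height $3$;
\item the behavior of the shifted staircases at all greater heights.
\end{itemize}

As in \cite{DPS,MP}, we replace rowmotion by $K$-promotion of increasing tableaux. We then construct a bijection between three-row rectangular increasing tableaux and certain \emph{marked webs}, which carries $K$-promotion to rotation (Theorem~\ref{thm:rotation}). The prototype is the theorem of T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades \cite{PPR} that promotion of three-row standard tableaux rotates G.~Kuperberg's webs \cite{Ku}, and our growth rules are modeled on those of M.~Khovanov and Kuperberg \cite{KK}. We use the trips of A.~Postnikov \cite{Po}, whose role in promotion is developed in \cite{GPPSS,PPS}. Webs with vertices of higher degree also occur in J.~Kim's work on flamingo Specht modules \cite{Kim}. The new ingredient here is a mark on each interior face, which steers a further family of strands and thereby controls the middle row of the tableau.

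\begin{remark}
No new computer calculation is used. The two examples in Proposition~\ref{prop:failure} and the enumeration in Lemma~\ref{lem:syt} are small enough to check by hand. The \emph{piecewise-linear} rowmotion studied in \cite{Ho,Ru} is a different operator on $\pp^k(P)$, and we do not consider it.
\end{remark}

Sections~\ref{sec:min} and~\ref{sec:row} collect background. Section~\ref{sec:webs} introduces marked webs and encodes them by words, and Section~\ref{sec:rot} identifies rotation with $K$-promotion. Section~\ref{sec:fixed} counts symmetric webs, which settles height $3$. Section~\ref{sec:high} treats the period at greater heights, and Section~\ref{sec:proofs} assembles the proofs of Theorems~\ref{thm:sieve} and~\ref{thm:order}.

\section{Minuscule posets}\label{sec:min}

The minuscule posets are the rectangles, the shifted staircases $S_n=\{(i,j):1\le i\le j\le n\}$, the propellers, $P_{CM}$ and $P_F$; see \cite[\S2]{MP}. We draw them in matrix coordinates and call their elements boxes. The rank $\rk(x)$ of a box is the length of a longest chain ending at it. Thus $m=a+b+k-1$ for $\mathbf a\times\mathbf b$ and $m=2n+k-1$ for $S_n$. With $[i]=1+q+\dots+q^{i-1}$, R.~Proctor \cite{Pr} proved that
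\begin{equation}\label{eq:proctor}
f_P^k(q)=\prod_{x\in P}\frac{[k+\rk(x)+1]}{[\rk(x)+1]}.
\end{equation}
Let $\zeta$ be a primitive $d$th root of unity, $d\ge2$. If $i\equiv j\pmod d$, then $[i]/[j]$ tends to $i/j$ or to $1$ as $q\to\zeta$, according as $d$ divides $i$ or not. Consequently $\qb{di+i'}{dj+j'}=\binom ij\qb{i'}{j'}$ at $q=\zeta$ for $0\le i',j'<d$ (the $q$-Lucas theorem).

\begin{lemma}\label{lem:necessary}
If $(P,k)$ sieves, then $\Psi$ has order $m$.
\end{lemma}
\begin{proof}
The order $o$ is a multiple of $m$. If $o>m$, then no factor of \eqref{eq:proctor} vanishes at a primitive $o$th root of unity. But $\Psi$ has no fixed point.
\end{proof}

\section{Rowmotion and $K$-promotion}\label{sec:row}

Let $\inc^m(P)$ be the set of \textbf{increasing tableaux}, that is, strictly order-preserving maps $P\to\{1,\dots,m\}$. Such a tableau is \textbf{gapless} if it is surjective. We describe $K$-promotion $\pro$ by its growth diagram \cite{TY,Pe1,DPS}.

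An \textbf{array} is a family of order ideals $\lambda(i,j)\subseteq P$, indexed by the integers $i\le j\le i+m$, with $\lambda(i,i)=\emptyset$ and $\lambda(i,i+m)=P$. In each \textbf{square}
\[ \kappa=\lambda(i+1,j-1),\qquad \mu=\lambda(i,j-1),\qquad \nu=\lambda(i+1,j),\qquad \lambda=\lambda(i,j), \]
we require that $\kappa\subseteq\mu,\nu\subseteq\lambda$, that these four inclusions have antichains as differences, and that $\nu$ is obtained from $\mu$ by switching the membership of each isolated box of $\lambda\setminus\kappa$. Call a box \textbf{shared} if it lies in $(\mu\cap\nu)\setminus\kappa$, and \textbf{new} if it lies in $\lambda\setminus(\mu\cup\nu)$. The last requirement is then equivalent to the following.
\begin{itemize}
\item[(L)] Every shared box is covered by a new box, and every new box covers a shared box.
\end{itemize}
Note also that every box below a new box lies in $\mu\cap\nu$.

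Each $T\in\inc^m(P)$ has a unique array in which $\lambda(0,j)=T^{-1}\{1,\dots,j\}$, and row $i$ of this array encodes $\pro^i(T)$. More generally, an array is determined by its values along any \textbf{path}, meaning a chain of intervals $(i,j)$ of lengths $0,1,\dots,m$.

\begin{proposition}[{\cite{DPS,DSV}; see \cite[\S3]{Pe3}}]\label{prop:equiv}
The actions of $\Psi$ on $\pp^k(P)$ and of $\pro$ on $\inc^m(P)$ are isomorphic.
\end{proposition}

A tableau is determined by its set of labels and its \textbf{deflation}, the gapless tableau obtained by renumbering these labels consecutively.

\begin{proposition}[{\cite[\S\S5--6]{MP}}]\label{prop:defl}
$K$-promotion rotates the set of labels. It promotes the deflation if the label $1$ occurs, and fixes the deflation otherwise. Consequently:
\begin{enumerate}
\item if $T$ has $j$ distinct labels, then $\pro^m$ preserves them and acts on the deflation as $\pro^j$;
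\item if $m=dN$, then $\pro^N$ has $\sum_j\gamma_{d,j}\binom Nj$ fixed points, where $\gamma_{d,j}$ counts the gapless tableaux in $\inc^{dj}(P)$ fixed by $\pro^j$.
\end{enumerate}
\end{proposition}

For $P=\mathbf k\times\mathbf b$, order ideals are partitions with at most $k$ rows. The rule for a square says that $\mu_r$ and $\nu_r$ lie between
\begin{equation}\label{eq:LU}
L_r=\max(\kappa_r,\lambda_r-1,\lambda_{r+1})\quad\text{and}\quad U_r=\min(\lambda_r,\kappa_r+1,\kappa_{r-1}),
\end{equation}
and are different unless $L_r=U_r$. Here $\kappa_0=b$ and $\lambda_{k+1}=0$.

We also need a form of the recombination of \cite{DPS} that displays transposition. View an element of $\pp^k(\mathbf a\times\mathbf b)$ as a tuple of lattice paths $p_1\ge\dots\ge p_k$, where $p_r(x)$ increases from $0$ to $b$ in steps of $0$ or $1$ as $x$ runs from $0$ to $a+b$. The \textbf{toggle} at $(r,x)$ changes $p_r(x)$ to its other allowed value, if there is one. Applying alternately all toggles with $r+x$ even and all those with $r+x$ odd produces a \textbf{history} $h(r,x,\theta)$, the value of $p_r(x)$ at time $\theta\equiv r+x\pmod2$. Advancing time by $2$ is conjugate to $\Psi$ by a product of rank toggles \cite{CF}, \cite[\S2]{RS}.

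A \textbf{slice} is a choice of times $\theta(r,x)$ that differ by $\pm1$ at neighboring points. The values of a history on a slice form a plane partition, which determines the history. Changing the slice at one point applies the toggle at that point. Comparison with \eqref{eq:LU} shows that histories correspond to arrays for $\inc^m(\mathbf k\times\mathbf b)$ via
\begin{equation}\label{eq:history}
h(r,\ j-i-r+1,\ i+j+1)=\lambda_r(i,j).
\end{equation}
The tableau itself is the slice $\theta=r+x$. Transposition commutes with rank toggles, and acts on histories by
\begin{equation}\label{eq:transpose}
h^\top(r,x,\theta)=x-b+h(r,a+b-x,\theta).
\end{equation}
So rowmotion on $\pp^k(S_n)$ is isomorphic to the advance of time on the histories with $a=b=n$ and $h^\top=h$.

\section{Marked webs and their words}\label{sec:webs}

\begin{definition}
A \textbf{marked web} is a connected plane graph in a disk, with the following data.
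\begin{itemize}
\item There are $m$ boundary vertices of degree $1$, numbered counterclockwise modulo $m$.
\item The interior vertices have degree at least $3$ and are properly colored white ($0$) and black ($1$).
\item Each interior face $F$ has an odd \textbf{mark} $\sigma(F)$ with $3\le\sigma(F)\le|F|-3$, where $|F|$ is its number of sides.
\end{itemize}
\textbf{Leg} $j$ is the edge at boundary vertex $j$, and \textbf{gap} $j$ is the boundary face between legs $j-1$ and $j$.
\end{definition}

We will build oriented webs outward from a \textbf{core}. There are three kinds of \textbf{seed}:
\begin{itemize}
\item a single edge leaving boundary vertex $0$, which is the core, is called the \textbf{root}, and is regarded as white;
\item a core vertex of either color with at least two outgoing legs;
\item an unmarked core face, bounded by a properly colored directed cycle of length at least $4$, with one outgoing leg at each vertex.
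\end{itemize}
Picture edges as pointing down the page, so that the out-edges of a vertex run counterclockwise from left to right. Each face other than the core has a \textbf{source}, from which its \textbf{left side} runs counterclockwise and its \textbf{right side} runs clockwise. The \textbf{color} of a face is the color of its source. A \textbf{grown web} is obtained from a seed by the following moves on outgoing legs.
\begin{itemize}
\item A \textbf{split} of color $c$ replaces a leg by two. If its tail is an interior vertex of color $c$, both legs leave that vertex. Otherwise the old leg ends at a new vertex of color $c$, which both legs leave.
\item A \textbf{merge} applies to a gap, not meeting the root, whose sides both have odd length at least $3$. It joins the two legs at a new vertex, of the color opposite to the gap, with one outgoing leg. The new interior face is marked with the length of its left side.
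\end{itemize}

Give each edge a \textbf{label} $(t,s)\in\{0,1\}^2$. The edges of a core face get $(1,0)$ or $(0,1)$ according as they are leftmost or rightmost out-edges. Any other edge whose tail has color $c$ gets $(c,c)$, with these exceptions when the tail has in-edges:
\begin{itemize}
\item at a black vertex, the rightmost out-edge copies $t$ from the rightmost in-edge, and the leftmost out-edge copies $s$ from the leftmost in-edge;
\item at a white vertex, the same holds with $t$ and $s$ interchanged.
\end{itemize}
These rules have a \textbf{mirror symmetry}, which exchanges left with right and $t$ with $s$. Away from a root, they are also preserved by exchanging the colors and replacing $(t,s)$ by $(1-s,1-t)$.

\begin{lemma}\label{lem:sides}
The following statements and their mirror images hold in a grown web.
\begin{enumerate}
\item Let $F$ be a face that is not the core and does not meet the root. The first edge on its left side has $t=1$ if $F$ is black, and $s=0$ if $F$ is white. The second edge does not. All later edges have label $(0,1)$.
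\item An edge labeled $(c,c)$ has a tail of color $c$. An edge labeled $(0,1)$ is the rightmost of at least two out-edges of its tail, so the face on its left has its source there.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction along the growth, together with this claim: the rightmost out-edge of a vertex $x$ with in-edges has $t=0$ if $x$ is white, and $s=1$ if $x$ is black. The claim is clear if $x$ has several out-edges. Otherwise $x$ comes from a merge, its left in-edge is $(0,1)$ by (1), and the relevant letter is copied from that edge.

The first edge on the left side of $F$ is not rightmost, which gives the first assertion of (1). Each later edge is the rightmost out-edge of a vertex whose rightmost in-edge is the preceding edge. The claim gives one of its letters. From the third edge on, the other letter is copied from the preceding edge, whose tail has the opposite color, so the claim gives that letter too.

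By the claim and its mirror image, the only out-edge of a vertex of color $c$ is labeled $(c,c)$. Part (2) now follows from the labeling rule.
\end{proof}

The \textbf{word} of a grown web lists the colors of the gaps and the labels of the outgoing legs, in counterclockwise order. For a rooted web it is a linear sequence $c_1(t_1,s_1)c_2\cdots(t_{m-1},s_{m-1})c_m$, and otherwise it is cyclic. By Lemma~\ref{lem:sides}, the moves act as follows, where $\bar c=1-c$:
\begin{equation}\label{eq:moves}
(t,s)\mapsto(1,s)\,1\,(t,1),\qquad (t,s)\mapsto(t,0)\,0\,(0,s),\qquad c\,(0,1)\,c\,(1,0)\,c\mapsto c\,(\bar c,\bar c)\,c.
\end{equation}
Read a word as a walk with \textbf{position} $(\alpha,\beta)$, in which a gap $c$ is the step $(-c,c)$ and a leg $(t,s)$ is the step $(t,-s)$. Each move replaces part of the walk by a part with the same endpoints, and changes neither $\min\alpha$ nor $\min\beta$. We normalize both minima to be $0$. Each white face then has a well-defined position, and each face other than the core has a well-defined \textbf{depth} $\alpha+\beta\ge0$.

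Accordingly, a \textbf{linear word} is any such sequence whose walk starts and ends at the origin and stays in the quadrant $\alpha,\beta\ge0$. A \textbf{cyclic word} is any such cyclic sequence, with numbered legs, whose walk is closed.

\begin{proposition}\label{prop:words}
Every linear word is the word of exactly one grown web. So is every cyclic word with $dN$ legs and period $N$, where $d\ge2$; this web is invariant under rotation by $N$ legs.
\end{proposition}
\begin{proof}
Suppose the word of a grown web contains a right-hand side of \eqref{eq:moves}. For a split, Lemma~\ref{lem:sides}(1) shows that both sides of the middle gap have length $1$, so the two legs have a common tail. For a merge, Lemma~\ref{lem:sides}(2) shows that the tail of the leg is the source of neither adjacent gap, so it has only one out-edge. In each case the corresponding move can be taken to be the last one, and undone.

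Conversely, if the word contains a left-hand side, then the move can be made. This is clear for splits. For a merge, the sides of the middle gap have length at least $2$ by Lemma~\ref{lem:sides}(1), and odd length because the tails of both legs have color $c$ by Lemma~\ref{lem:sides}(2). So webs with a given word correspond bijectively to webs with the word obtained by undoing a move.

Define the height of a leg as the sum of the depths of its two gaps. Undoing a move decreases the positive integer $\sum_{\text{legs}}3^{\text{height}}$. So we may undo moves until none is left. In the cyclic case we do this $d$ translates at a time, and stop if $N=1$.

Call a leg \emph{rising} if it is $(1,0)$, or if it is $(\bar c,\bar c)$ and follows a gap $c$. If no move can be undone, inspection of \eqref{eq:moves} shows that the leg after a rising leg is rising. In a linear word with at least two legs, the quadrant condition forces the first or second leg to be rising, and the last leg not to be. So the only terminal linear word is $0(0,0)0$.

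In a terminal cyclic word with $N\ge2$, either all legs rise or none does. The walk is closed, so $(1,0)$ and $(0,1)$ occur equally often, and hence do not occur. The word is therefore a power of $1(0,0)0(1,1)$ or of $0(0,0)1(1,1)$. These are the words of the cycle seeds. Finally, for $N=1$ the word is a power of $c(c,c)$.

A web that is not a seed displays its last move in its word. If the word is a power of $c(c,c)$, then all legs have one tail, which is the source of every gap, so the web is again a seed. Thus each terminal word belongs to exactly one web. Rotational invariance follows from uniqueness.
\end{proof}

Now let $W$ be a marked web. Choose as core its root, an interior vertex, or an interior face with a direction around it. Call an orientation of $W$ \textbf{admissible} if:
\begin{enumerate}
\item[(A1)] a core face is directed as chosen, all other edges meeting the core point away from it, and all legs other than the root leg point outward;
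\item[(A2)] at each interior vertex outside the core, the in-edges form a nonempty proper interval in the cyclic order;
\item[(A3)] each interior face $F$ other than the core is bounded by two directed paths from a source to a sink, the left one of length $\sigma(F)$, and no gap has a corner at which both edges point inward.
\end{enumerate}

\begin{proposition}\label{prop:orient}
For each choice of core, $W$ has exactly one admissible orientation. With this orientation (and with the mark of a core face forgotten), $W$ is a grown web.
\end{proposition}
\begin{proof}
We grow a web $\widetilde W$ from the core, together with a map to $W$ that preserves colors and cyclic orders. Each vertex receives at once as many edges as its image has. We maintain that a gap lying over an interior face $F$ has left side of length at most $\sigma(F)$ and right side of length at most $|F|-\sigma(F)$.

Say that such a gap \emph{blocks} a leg if the bound is attained on that side. By Lemma~\ref{lem:sides}, a leg blocked by the gap on its right is $(0,1)$, and a leg blocked by the gap on its left is $(1,0)$. So no leg is blocked twice, and the blocking gap has smaller depth than the gap on the other side of the leg. An unblocked leg that does not lie over a leg of $W$ can be extended to a new vertex by splits. A gap blocking both of its legs can be closed by a merge. Both operations preserve the bounds.

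Every gap $G$ over an interior face can be closed in finitely many steps, by induction on its depth. Indeed, a leg of $G$ that is not blocked by $G$ is either unblocked, or blocked by a gap of smaller depth, which can be closed first. Either way that side of $G$ becomes longer. Hence every leg not lying over a leg of $W$ can be extended in finitely many steps.

Treating the legs in order of creation, we obtain in the limit a covering of the $2$-complex formed by $W$ and its interior faces. This complex is simply connected, so the covering is an isomorphism. Thus $W$ is grown, and the resulting orientation $O$ is admissible.

Let $O'$ be admissible, and suppose that it agrees with $O$ at the core and at all vertices created before $x$. The $O$-in-edges of $x$ are $O'$-in-edges. If there were others, then by (A2) some corner at $x$ would be a sink for $O'$ but not for $O$. Its face is interior by (A3). The $O$-source of that face precedes $x$, so it is also the $O'$-source. By (A3) the sinks then agree, a contradiction. Hence $O'=O$.
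\end{proof}

\section{Interaction between $K$-promotion and rotation}\label{sec:rot}

Root a marked web $W$ at $0$ and take its word. Let $T(W)$ be the tableau with rows
\[ \{j:t_j=1\},\qquad\{j:c_j=1\},\qquad\{j+1:s_j=1\}. \]
The conditions defining a linear word say precisely that these rows have a common length $b$ and that the columns strictly increase.

\begin{theorem}\label{thm:rotation}
For $m\ge3$, the map $W\mapsto T(W)$ is a bijection from marked webs with $m$ legs to $\coprod_{b}\inc^m(\mathbf3\times\mathbf b)$. Moving the root from $0$ to $1$ applies $K$-promotion. In particular, $\pro^m=1$ on $\inc^m(\mathbf3\times\mathbf b)$.
\end{theorem}

\begin{example}
Let $W$ be an octagon with one leg at each vertex, with leg $0$ at a white vertex. The marks $3$ and $5$ give the tableaux with rows $135/257/468$ and $135/247/468$. Each has period $2$, as the symmetry of $W$ predicts. They have the same first and last rows, and so do their promotions.
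\end{example}

Bijectivity follows from Propositions~\ref{prop:words} and~\ref{prop:orient}. For the rest we need two kinds of strand. The \textbf{trip} from boundary vertex $j$ leaves each black vertex by the next edge counterclockwise and each white vertex by the next edge clockwise. It ends at a boundary vertex $\tau(j)$.

\begin{lemma}\label{lem:trips}
The permutation $\tau$ has no fixed point. For $0<j<m$, we have $t_j=1$ if and only if $j<\tau(j)<m$, and $s_j=1$ if and only if $0<\tau^{-1}(j)<j$. Moreover, $\tau^{-1}(0)$ is the first leg after which $\alpha=0$, and $\tau(0)$ is the last leg before which $\beta=0$.
\end{lemma}
\begin{proof}
We use induction along the growth. By mirror symmetry, we need only check the first of the two final assertions.

After a black split, the left leg has a trip to the right leg, and $\alpha>0$ after it. The right leg inherits the old outgoing trip and the old value of $\alpha$, and the left leg inherits the old incoming trip. After a white split, the right leg has a trip to the left leg. The left leg inherits the outgoing trip and the value of $\alpha$, and the right leg inherits the incoming trip. This agrees with \eqref{eq:moves}.

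In a merge of legs $(0,1)$ and $(1,0)$, both trips at the first leg lie to its left, and both trips at the second lie to its right. Neither leg is the first after which $\alpha=0$: if the gaps are black then $\alpha>0$ after both legs, and if they are white then $\alpha$ is no larger after the preceding leg. Likewise $\alpha>0$ after the new leg.

A new white vertex joins the two rightward trips into one, and gives the new leg the two leftward trips. A new black vertex does the opposite. This agrees with the labels $(0,0)$ and $(1,1)$, and affects no other assertion.
\end{proof}

A \textbf{wall} starts in a gap and crosses one of its edges. Whenever it enters an interior face $F$, it leaves by the edge $\sigma(F)$ places further counterclockwise. It ends on reaching a gap.

Let $x_0,\dots,x_{\ell+1}$ be the vertices along gap $1$, from boundary vertex $0$ to boundary vertex $1$. Write $c(x_i)$ for their colors, regarding both ends as white. Let $g_i$ be the gap where the wall starting across $x_ix_{i+1}$ ends.

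\begin{lemma}\label{lem:walls}
We have $m=g_0>g_1>\dots>g_\ell=2$. Reversing all edges crossed by these walls turns the admissible orientation for root $0$ into that for root $1$. The color of gap $g_i$ changes from $c(x_i)$ to $c(x_{i+1})$, and no other gap changes color.

If $x_i$ is white, then $\beta=0$ at gap $g_i$ for root $0$. If $x_{i+1}$ is white, then $\alpha=0$ at gap $g_i$ for root $1$.
\end{lemma}
\begin{proof}
The position on gap $1$ is the origin, so its edges have $s=0$. None of them is therefore the left in-edge of a merge. Hence $x_1,\dots,x_\ell$ each have one in-edge and at least two out-edges, and $x_ix_{i+1}$ is the first edge on the left side of the face to its right.

A wall that enters an interior face by the first edge of the left side leaves by the last edge of the right side. By Lemma~\ref{lem:sides}, that edge is $(1,0)$ and is the first edge on the left side of the next face. Its tail has the color of the face just left, because the right side has odd length.

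So all faces on wall $i$ have color $c(x_i)$, and each face determines the previous one. The walls are therefore finite and visit disjoint sets of faces. By planarity their ends are ordered as stated. If $x_i$ is white, the wall meets only white faces and edges with $s=0$, so $\beta=0$ along it.

Now reverse the crossed edges. On each interior face of a wall, the source and the sink both move one place counterclockwise. On gap $g_i$ the source moves one place, and gap $1$ is reversed entirely. No other face is affected, so (A1) and (A3) hold for root $1$. Each of $x_1,\dots,x_\ell$ still has one in-edge. At any other vertex we reverse at most the leftmost of several out-edges and the right one of two in-edges, so (A2) holds. Proposition~\ref{prop:orient} identifies the new orientation.

In the new orientation, wall $i$ enters each face by the first edge of its right side, and its faces have color $c(x_{i+1})$. The last assertion thus follows by mirror symmetry.
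\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Use primes for the word with root $1$, whose legs are $2,\dots,m$, and put $t_m=0$. For $1\le j\le m$, let
\[ \lambda^j=\Big(\sum_{i\le j}t_i,\ \sum_{i\le j}c_i,\ \sum_{i<j}s_i\Big),\qquad \kappa^j=\Big(\sum_{2\le i\le j}t'_i,\ \sum_{2\le i\le j}c'_i,\ \sum_{2\le i<j}s'_i\Big). \]
We must show that these are the shapes $\lambda(0,j)$ and $\lambda(1,j)$ of an array. Put $H(j)=\lambda^j-\kappa^j$, and let $j_1=\tau^{-1}(0)\in[1,m-1]$ and $j_3=\tau(1)\in[2,m]$. By Lemmas~\ref{lem:trips} and~\ref{lem:walls},
\begin{equation}\label{eq:H}
H_1(j)=\mathbf 1_{j<j_1},\qquad H_2(j)=c(x_i)\ \text{ for }g_i\le j<g_{i-1},\qquad H_3(j)=\mathbf 1_{j>j_3},
\end{equation}
where $g_{\ell+1}=1$ and $g_{-1}=\infty$.

Lemma~\ref{lem:trips} gives $\lambda^j_1>\lambda^j_2$ for $j<j_1$, and (applied to root $1$) $\kappa^j_2>\kappa^j_3$ for $j>j_3$. Hence $\lambda^j_{r+1}\le\kappa^j_r$ for $r=1,2$, and $\lambda^j\setminus\kappa^j$ is an antichain. In the square $(\kappa,\mu,\nu,\lambda)=(\kappa^{j-1},\lambda^{j-1},\kappa^j,\lambda^j)$, both $\mu_r$ and $\nu_r$ therefore lie between the bounds \eqref{eq:LU}.

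It remains to show that $\mu_r=\nu_r$ implies $L_r=U_r$. In this case $\lambda_r-\kappa_r=H_r(j-1)+H_r(j)$, so we are done unless $H_r$ changes at $j$.

If $H_r$ falls, it suffices to have $\lambda_{r+1}=\lambda_r$. For $r=1$ this says that $\alpha=0$ after leg $j_1$. For $r=2$ it says that $\beta=0$ at the white gap $j=g_i$.

If $H_r$ rises, it suffices to have $\kappa_{r-1}=\kappa_r$. For $r=3$ this says that $\beta'=0$ before leg $j_3$. For $r=2$ it says that $\alpha'=0$ at the gap $j=g_i$, which is white for root $1$.

All four facts are contained in Lemmas~\ref{lem:trips} and~\ref{lem:walls}.
\end{proof}

By \eqref{eq:history}, marked webs with $m=a+b+2$ legs and parameter $b$ now encode the histories for $\pp^3(\mathbf a\times\mathbf b)$.

\begin{proposition}\label{prop:transpose}
For $a=b=n$, transposition acts on marked webs by exchanging the colors, replacing each mark $\sigma(F)$ by $|F|-\sigma(F)$, and moving the root by $n+1$.
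\end{proposition}
\begin{proof}
Let $\overline W$ be obtained from $W$ by the first two operations. In the array of $W$, put $H_r(i,j)=\lambda_r(i,j)-\lambda_r(i+1,j)$. By \eqref{eq:history} and \eqref{eq:transpose}, we must show that the letters $\bar t_j,\bar c_j,\bar s_{j-1}$ of $\overline W$, rooted at $i$, are
\[ 1-H_r(j-r+1,\ i+m+r-2)\qquad\text{for }r=1,2,3, \]
whenever $1\le j-i-r+1\le2n$.

Exchanging colors inverts $\tau$. By \eqref{eq:H}, the value for $r=1$ is $1$ exactly when $\tau^{-1}(j)$ lies in the cyclic interval $(j,i+m)$. The value for $r=3$ is $1$ exactly when $\tau(j-1)$ lies in $(i,j-1)$. These agree with Lemma~\ref{lem:trips}.

For $r=2$, define $x_l$ and $g_l$ using gap $j$ of $W$ in place of gap $1$. The walls of $\overline W$ are the walls of $W$ traversed backward. Move the root of $\overline W$ counterclockwise, starting from $j$. By Lemma~\ref{lem:walls}, the source of gap $j$ starts at $x_{\ell+1}$, and moves from $x_{l+1}$ to $x_l$ just as the root passes gap $g_l$. So it is $x_l$ when the root lies between $g_l$ and $g_{l-1}$. Then $\bar c_j=1-c(x_l)$, as \eqref{eq:H} requires.
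\end{proof}

\section{Computation of fixed points}\label{sec:fixed}

Let $m=a+b+2=dN$ with $d\ge2$, and let $\zeta$ be a primitive $d$th root of unity. A marked web invariant under rotation by $N$ legs has a unique invariant cell, and the rotation permutes all other cells freely. This cell is not an edge, since colors are preserved. It is thus a vertex of degree $de$ or a face with $2de$ sides, for some $e\ge1$. We take it as the core.

By Propositions~\ref{prop:words} and~\ref{prop:orient}, such webs are described by cyclic words of period $N$. The only adjustments are that a core vertex must have $de\ge3$, and that a core face has $de-2$ possible marks.

Let $w$ be the number of black gaps in a period. Every move changes the number of black gaps and the quantity $\sum_{x\text{ black}}(\deg x-2)-\#\{\text{interior faces}\}$ by the same amount. Comparing seeds, we find that this quantity is $b$, and that
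\begin{equation}\label{eq:weight}
dw=b,\quad b+1,\quad b+2\qquad\text{for a white vertex, a face, a black vertex, respectively.}
\end{equation}

Tag a white gap with $A$ if $\alpha=0$ there and with $B$ if $\beta=0$ there. If both hold, read the tags in the order $AB$.

\begin{lemma}\label{lem:tags}
The core is a white vertex if both tags occur, and a black vertex if neither occurs. It is a face if just one tag occurs, the two tags corresponding to the two directions. For a white vertex, $e$ is the number of maximal runs of $A$'s per period in the cyclic sequence of tags.
\end{lemma}
\begin{proof}
This holds for the seeds. Black splits, and merges of black gaps, do not affect white gaps. In a merge of a white gap, the deleted gap has tag $A$ only if the preceding gap has just the tag $A$. It has tag $B$ only if the following gap has just the tag $B$.

If the gap created by a white split has tag $A$, so does the following gap. If it has tag $B$, so does the preceding gap. Hence no move changes the set of tags that occur. The number of runs changes only when a white split is applied to a leg of height $0$, and then it grows by $1$.

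The legs of a white core have height $0$. No other leg does, since a black split gives positive heights and no move lowers height. So the number of runs grows exactly when the degree of the core does.
\end{proof}

Write a period as $c_0,\dots,c_{N-1}$. Let $s_i$ belong to the leg following gap $i$, and $t_i$ to the leg preceding it. Let $\Omega$ be the set of binary words of length $N-1$ with $w$ ones.

\begin{lemma}\label{lem:delete}
Fix $c$ with $c_0=0$, and write $c=0x$ with $x\in\Omega$. Deleting the letter $s_i$ at the first $B$-gap $i$ is a bijection from the words $s$ having a $B$-gap to $\Omega$.

If $s\mapsto\bar s$ and $D(l)=\sum_{j\le l}(x_j-\bar s_j)$ for $0\le l<N$, then $i$ is the first point where $D$ is minimal. The other $B$-gaps are the $l>i$ with $x_l=\bar s_l=0$ and $D(l)$ minimal.
\end{lemma}
\begin{proof}
At a $B$-gap, $s_i=0$. Up to one additive constant, $D(l)$ is the value of $\beta$ just after gap $l$ when $l\le i$, and just after the following leg when $l\ge i$. This gives the last two assertions. Conversely, given $\bar s$, the first minimum $i$ of $D$ has $c_i=0$. Inserting a $0$ there recovers $s$.
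\end{proof}

Thus, for any $c$, exactly $\binom{N-1}w$ of the $\binom Nw$ words $s$ have a $B$-gap. By mirror symmetry, the same number of words $t$ have an $A$-gap. Given $c$, these two choices are independent. Let $n_e$ count the grown webs whose core is a face with $2de$ sides and a fixed direction. By Lemma~\ref{lem:tags},
\begin{equation}\label{eq:counts}
\#\{\text{white core}\}=\binom Nw\binom{N-1}w^2,\qquad \sum_en_e=\binom Nw\binom{N-1}w\binom{N-1}{w-1}.
\end{equation}
Black cores are counted by exchanging the colors, which exchanges $a$ and $b$.

For $d=2$ we must discard core vertices of degree $2$. Let $\Nar(v,w)$ be the number of pairs $(y,x)$ of binary words with $v$ zeros and $w$ ones such that $y$ is \textbf{above} $x$, meaning that each prefix of $y$ has at least as many ones as the corresponding prefix of $x$. This is the Narayana number $\frac1{w+1}\binom{v+w+1}w\binom{v+w}w$, which is symmetric in $v$ and $w$.

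\begin{proposition}\label{prop:half}
If $a=2v$ and $b=2w$ are positive, then $\Nar(v,w)\binom{v+w}w$ marked webs are invariant under a half-turn.
\end{proposition}
\begin{proof}
Here $N=v+w+1$. By \eqref{eq:counts}, there are $(N+1)\Nar(v,w)|\Omega|$ words with a white or black core. We show that $N\,\Nar(v,w)|\Omega|$ of them have $e=1$.

A word with a white core and $e=1$ has a unique last $A$ in its run of $A$'s. So the number of such words is $N Z(v,w)$, where $Z(v,w)$ counts those in which this $A$ is at gap $0$. It suffices to prove that
\[ Z(v,w)+Z(w,v)=\Nar(v,w)|\Omega|. \]

Gap $0$ has tag $A$ exactly when $c=0x$ and $t=0y$ with $y$ above $x$. The next $A$-gap $i$ is then the first \emph{common zero} of $y$ and $x$, that is, the first place where both have a $0$ and their prefix sums agree. We put $i=N$ if there is none. We require all $B$-gaps to lie in $[0,i)$.

If $i=N$, every $\bar s\in\Omega$ qualifies. If $i=1$, none does, since a $B$-gap at $0$ then forces one at $1$. A pair has no common zero exactly when $y=1y'$ and $x=x'1$ with $y'$ above $x'$. So there are $\Nar(v,w-1)$ pairs with $i=N$, while there are $\Nar(v-1,w)$ pairs with $i=1$.

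If $1<i<N$, then $x=z10z'$ with the displayed $0$ in place $i$. The number of choices for $y$ is $n(z)n(z')$, where $n(z)$ counts the words above $z$ with the same numbers of zeros and ones. Thus
\begin{equation}\label{eq:nar}
\Nar(v,w)=\Nar(v,w-1)+\Nar(v-1,w)+\sum_{z,z'}n(z)n(z').
\end{equation}

Fix $z,z'$. Call a place $l$ a \emph{low zero} if $l\ge i$, $x_l=\bar s_l=0$, and $D(l)$ is minimal. Call it a \emph{low one} if $l<i$, $x_l=\bar s_l=1$, and $D(l)$ is minimal. If $D$ is minimal at $i-1$, then $i-1$ is a low one and $i$ is a low zero. By Lemma~\ref{lem:delete}, the condition on $\bar s$ is therefore:
\begin{enumerate}
\item[(I)] $D$ attains its minimum before $i-1$, and there is no low zero.
\end{enumerate}
Reversing and complementing words preserves $n$. It matches the terms of $Z(w,v)$ with the same pairs $z,z'$ and the following condition:
\begin{enumerate}
\item[(II)] $D$ attains its minimum after $i-1$, and there is no low one.
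\end{enumerate}
If $D$ attains its minimum on only one side of $i-1$, exactly one condition holds. Otherwise, neither holds if there are both a low one and a low zero, both hold if there are none, and exactly one holds in the remaining cases.

Exchanging the letters of $\bar s$ at the first low one and the last low zero raises $D$ by $1$ between them. This is a bijection from the words satisfying neither condition to the words satisfying both. Its inverse exchanges the step after the last minimum before $i-1$ with the step into the first minimum after $i-1$.

So the numbers of words satisfying (I) and (II) add up to $|\Omega|$. The cases $i=N$ contribute $\Nar(v,w-1)|\Omega|$ to $Z(v,w)$ and $\Nar(v-1,w)|\Omega|$ to $Z(w,v)$. Now \eqref{eq:nar} completes the proof.
\end{proof}

\begin{theorem}\label{thm:rect}
For $a,b\ge3$, the pair $(\mathbf a\times\mathbf b,3)$ sieves if and only if $\gcd(a+1,b+1)=1$.
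\end{theorem}
\begin{proof}
The order is $m$ by Theorem~\ref{thm:rotation}. Formula \eqref{eq:proctor} can be rewritten as
\begin{align*}
f=\frac{\qb mb\qb m{b+1}\qb m{b+2}}{\qb m1\qb m2}
&=\frac{[2]}{[b+1]^2[b+2]}\qb mb\qb{m-1}b\qb{m-2}b\\
&=\frac{[2]}{[m-b][b+2][m-1]}\qb m{b+1}\qb{m-1}b\qb{m-1}{b+1}.
\end{align*}
Let $m=dN$ with $d\ge2$. We compare $f(\zeta)$ with the number of fixed points of $\Psi^N$.

\smallskip\noindent\textsf{(Case 1: $d$ divides none of $b,b+1,b+2$.)} There are no fixed points, by \eqref{eq:weight}. The first expression has a triple zero over a double zero, so $f(\zeta)=0$.

\smallskip\noindent\textsf{(Case 2: $d$ divides $b$ or $b+2$.)} By the symmetry between $a$ and $b$, assume $b=dw$. The second expression gives $f(\zeta)=\binom Nw\binom{N-1}w^2$ for $d\ge3$, and this number divided by $w+1$ for $d=2$. These agree with \eqref{eq:counts} and Proposition~\ref{prop:half}.

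\smallskip\noindent\textsf{(Case 3: $b+1=dw$.)} This occurs exactly when $d$ divides $\gcd(a+1,b+1)$. There are $\sum_e(de-2)n_e$ fixed points, while the third expression and \eqref{eq:counts} give
\[ f(\zeta)=-\zeta(1+\zeta)\sum_en_e,\qquad\text{with }\sum_en_e>0. \]
For $d\ge4$ the two numbers differ, as $|1+\zeta|<2\le d-2$. For $d=2,3$ we have $-\zeta(1+\zeta)=d-2$, so equality requires $n_e=0$ for all $e\ge2$. But here $w\ge2$ and $N-w\ge2$. Applying $w-2$ black splits and $N-w-2$ white splits per period to the cycle seed with $e=2$ shows that $n_2>0$.
\end{proof}

\begin{theorem}\label{thm:stair}
The pair $(S_n,3)$ sieves for every $n$.
\end{theorem}
\begin{proof}
The order is $m=2n+2$ by Theorem~\ref{thm:rotation}. Let $d\ge2$ divide $m$. We count the webs fixed both by transposition and by rotation through $m/d$ legs, and compare with
\[ f_{S_n}^3=\prod_{j=1}^n\frac{[2j][2j+1][2j+2]}{[j][j+1][j+2]}=\frac1{[n+2]}\qb{2n+1}n\prod_{j=1}^{n+1}(1+q^j). \]

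If $d$ is even, the half-turn would both preserve and exchange colors, by Proposition~\ref{prop:transpose}. So there are no such webs. The last product vanishes at $\zeta$. The factor $[n+2]$ vanishes only if $d=2$ and $n$ is even, and then the product has a multiple zero. Hence $f^3_{S_n}(\zeta)=0$.

If $d$ is odd, write $n+1=dK$. Our webs are those for which rotation by $K$ legs exchanges the colors and replaces each mark by its complement. By \eqref{eq:weight} the core is a face, with $2de$ sides. Since the rotation exchanges colors, $e$ is odd, and the mark of the core must be $de$, which is allowed.

The other faces lie in free orbits of even size. Along each orbit, there are as many alternating markings as constant ones. So we may instead count the grown webs, with a core face of fixed direction, that are invariant under rotation by $K$ legs followed by exchange of colors.

The words with this symmetry satisfy $(t,c,s)_{j+K}=(1-s_j,1-c_j,1-t_j)$. They are specified by $K$ arbitrary letters of $c$ and a word $t$ of length $2K$ with $K$ ones. Their cores cannot be vertices, and mirror symmetry exchanges the two directions. The count is thus $2^{K-1}\binom{2K}K$. The formula above gives $f^3_{S_n}(\zeta)=2^K\binom{2K-1}{K-1}$, which is the same number.
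\end{proof}

\section{The period at greater heights}\label{sec:high}

\begin{proposition}\label{prop:failure}
We have $\Psi^m\ne1$ on $\pp^k(\mathbf a\times\mathbf b)$ for $a,b,k\ge4$, and on $\pp^k(S_n)$ for $n\ge6$ and $k\ge4$.
\end{proposition}
\begin{proof}
Consider the tableaux
\[ \ytableausetup{boxsize=1.35em}
\ytableaushort{1247,3568,578{10},79{10}{11}}\qquad\text{and}\qquad
\ytableaushort{123467,\none35789,\none\none78{10}{11},\none\none\none{10}{11}{12},\none\none\none\none{13}{14},\none\none\none\none\none{15}}\ . \]
The first is the known example in $\inc^{11}(\mathbf4\times\mathbf4)$ \cite{Pe1,DPS}. Eleven promotions change its middle rows to $(3,4,6,8)$ and $(5,6,8,10)$.

The second lies in $\inc^{15}(S_6)$. After $5$, $10$ and $15$ promotions, its second row is $(3,5,6,7,9)$ and its third row is $(6,8,9,11)$, $(7,8,10,11)$ and $(6,8,10,11)$, respectively. The other rows are unchanged. This proves the smallest case in each family.

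By Proposition~\ref{prop:defl}(1), the property $\Psi^m\ne1$ passes from $k$ to $k+1$. For rectangles it then also passes from $a$ to $a+1$ and from $b$ to $b+1$, by symmetry.

It remains to pass from $S_n$ to $S_{n+1}$. Let $M$ be the advance of time by $2m$, acting on the plane partitions on a given slice. On the slice $\theta=r+x$, prepending a $0$-step to all $k$ paths amounts to adding an unused label $1$ to the tableau. This commutes with $M$, by Proposition~\ref{prop:defl}(1).

Any slice with $\theta(r,0)=r$ is reached from this one by toggles at points with $x\ge1$, and these toggles commute with prepending. So prepending commutes with $M$ on every such slice. By transposition, appending a $1$-step commutes with $M$ on every slice for which $\theta-r$ is constant on the last column.

Apply both operations on the slice $\theta=r+\min(x,2n-x)$. The composite is injective, commutes with $M$, and takes symmetric plane partitions for $n$ to symmetric ones for $n+1$.
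\end{proof}

We turn to $S_5$, whose order ideals we write as strict partitions. Name some of its boxes as follows, and call $\bp,\bu,\bv,\bw$ the \textbf{inner} boxes.
\[ \ytableaushort{{}{}{\be}{\ba}{\bb},\none{\bff}{\bp}{\bu}{\bc},\none\none{\bv}{\bw}{},\none\none\none{\bg}{},\none\none\none\none{}} \]
Let $\lambda^\vee$ be the complement of $\lambda$, reflected in the antidiagonal. The reflection fixes $\bb,\bu,\bv$ and exchanges $\bp$ with $\bw$. Rule (L) is self-dual. So if $\lambda$ is the array of a gapless tableau, then so is
\[ \lambda^*(i,j)=\lambda(j,i+m)^\vee. \]
In such an array every step along a path adds a box. Note that $\lambda^{**}$ is the array of $\pro^m(T)$ if $\lambda$ is the array of $T$.

The next lemma follows the frame arguments of O.~Pechenik \cite{Pe2,Pe3}. We use the facts that $K$-jeu de taquin slides preserve the length of a longest strictly increasing subsequence of the reading word \cite[\S6]{TY}, and the Hecke product of that word \cite[\S6]{BS}.

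\begin{lemma}\label{lem:frame}
For a gapless array of shape $S_5$, the ideals $\lambda(i,j)$ and $\lambda^*(i,j)$ differ only in inner boxes.
\end{lemma}
\begin{proof}
Double all shapes across the diagonal, so that they lie in a $5\times5$ square. The chain $\lambda(j,j')\subset\dots\subset\lambda(i,j')$ is a skew tableau, and increasing $j'$ by one performs a slide. For $j'=j$ it has shape $\lambda(i,j)$, and for $j'=i+m$ its shape is $\lambda^*(i,j)$ rotated by a half-turn. So these two shapes have first rows of equal length. The dual argument, with the chains $\lambda(i',j)\subset\dots\subset\lambda(i',i+m)$, treats the last row, and hence the last column.

By (L), the box $\bff$ can be new only at intervals of length $3$, so it suffices to compare there. The possible shapes are $21$, $3$ and $31$, and the first row distinguishes $21$. The doubled tableaux for $3$ and $31$ have reading words $32123$ and $323123$. Their Hecke products are different, and each is unchanged by rotating the tableau and reversing the alphabet. So $\lambda$ and $\lambda^*$ agree at $\bff$. The case of $\bg$ is dual.
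\end{proof}

\begin{proposition}\label{prop:five}
We have $\Psi^m=1$ on $\pp^k(S_5)$ for every $k$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:defl}(1), we need only consider gapless arrays. Call two of them \emph{equivalent} if they differ only in inner boxes. By Lemma~\ref{lem:frame}, the map $*$ permutes each equivalence class. It suffices to show that its orbits have size at most $2$. Rule (L) has the following consequences in any square:
\begin{enumerate}
\item[(i)] if $\bb$ or $\bv$ is shared, then $\bu\in\mu\cap\nu$;
\item[(ii)] if $\bu$ is shared, then $\bb$ or $\bv$ lies in $\mu\cap\nu$;
\item[(iii)] if $\bc$ is shared, then $\bw\in\mu\cap\nu$.
\end{enumerate}

\smallskip\noindent\textsf{(Case 1: two arrays of the class differ at $\bp$ or $\bw$.)} Applying $*$, we may assume that they differ at $\bp$. Take a minimal interval at which this happens. Let $\lambda$ be any array of the class containing $\bp$ there, and let $\lambda'$ be any that does not. We show that each is uniquely determined, so that the class has two elements.

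The box $\bp$ is new for $\lambda$, so $\be$ or $\bff$ is shared in both arrays. It is not $\bff$, whose only cover is $\bp$. So $\be$ is shared and $\ba$ is new. The square has $\kappa=21$ and $\mu=\nu=31$, and hence the interval has length $5$. Take it to be $(0,5)$. Then
\[ \lambda(0,5)=42,\qquad\lambda'(0,5)=41,\qquad\lambda(0,3)=3. \]

Suppose that $\bb\notin\lambda(0,6)$. Then $\lambda'(0,6)=42$ and $\lambda'(1,6)=32$. If $\bu\in\lambda(0,6)$, we would get $\ba\in\lambda(1,6)$, so $\lambda(0,6)=421$. The same reasoning applies to $(-1,5)$. By (i), applied to $\lambda'$ and to $\lambda$, the box $\bb$ occurs at exactly one of these two intervals. Using the symmetry $(i,j)\mapsto(5-j,5-i)$, assume that it occurs at $(-1,5)$. Then $\bv\notin\lambda(-1,5)$, by (i).

Since $\lambda(0,3)\neq21$, the previous description of minimal differences shows that the whole class has one shape at $(-1,4)$. That shape is $42$ or $41$. In the first case put $i=-1$. In the second case, columns $4,5,6$ of row $-1$ read $41,52,521$ for $\lambda$ and $41,51,52$ for $\lambda'$. Then (i) forces the shape $42$ at $(-2,4)$ and $\bv\notin\lambda(-2,5)$, and we put $i=-2$. In both cases, columns $4,5,6$ of row $i$ read
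\[ 42,\ 53,\ 531\ \text{ for }\lambda,\qquad 42,\ 52,\ X\ \text{ for }\lambda',\qquad X\in\{53,521,531\}. \]

At $(i-1,4)$, rule (i) for $\lambda'$ excludes $\bb$, and then (ii) excludes $\bu$ from $\lambda$. So these columns of row $i-1$ read $421,531,532$ for $\lambda$. Consequently $\lambda'(i-1,6)$ is $531$ or $532$.

If it is $531$, then one of $\lambda'(i,6)$ and $\lambda'(i-1,5)$ is $521$, whereas $\lambda$ is $531$ at both places. By symmetry, suppose that $\lambda'(i,6)=521$. Since $\bg\notin\lambda'(i-1,7)$, we have $\lambda(i-1,7)=542$, and so $\lambda(i,7)=541$. But $\lambda'(i,7)$ cannot contain $\bc$, a contradiction.

Hence $\lambda'(i-1,6)=532$ and $X=531$. Both arrays are now known along a path through $(0,4)$, $(0,5)$, $(0,6),\dots,(i-1,6)$, which ends with all inner boxes present. This determines them.

\smallskip\noindent\textsf{(Case 2: the arrays of the class differ only at $\bu$ and $\bv$.)} The \emph{track} of a box is the set of intervals at which it is present. The tracks of all neighbors of $\bu$ and $\bv$ are fixed. So the track of $\bu$, or of $\bv$, is determined by the step at which it enters along any one path.

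Fix a square in which $\bp$ is shared. One exists, because the column where $\bp$ enters row $i$ tends to infinity with $i$. In every array of the class, $\bu$ or $\bv$ is new in this square. So each array has a certain $\bu$-track $U$ or a certain $\bv$-track $V$.

Suppose that $*$ has an orbit of size at least $3$. If several $\bu$-tracks occur in this orbit, then one different from $U$ occurs just once, and so by transitivity each occurs just once. The same holds for $\bv$. If both alternatives held, the orbit would have at most two elements. Hence three arrays differ only in the track of one box.

Along any path, this box enters at three different steps in the three arrays. By gaplessness, every step also adds some other box. Only $\bb$ and $\bv$ are incomparable with $\bu$, so the box in question must be $\bv$.

The box $\bv$ is new in our square for at most one of the three arrays, so $\bu$ is new there and $\ba\in\mu\cap\nu$. Let $(0,j)$ be the largest interval of the square. On any path through the square, there are at least three steps strictly between the entries of $\bp$ and $\bw$, and each adds one of $\bu,\bb,\bc$. So they add $\bu$, $\bb$, $\bc$, in this order.

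Therefore $\bc$ is absent at $(0,j+1)$ and present at $(-1,j+1)$ and $(0,j+2)$, where $\bw$ is still absent. This contradicts (iii).
\end{proof}

\section{Proof of Theorems~\ref{thm:sieve} and~\ref{thm:order}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For $k\le2$, use \cite{RS} and Lemma~\ref{lem:necessary}. For rectangles and shifted staircases at height $3$, use Theorem~\ref{thm:rotation}. Together with Proposition~\ref{prop:failure} and the symmetry in $a,b,k$, this settles the rectangles, and the staircases with $n\ge6$.

For $n\le4$ we have $|S_n|\le2n+2$, so all gapless tableaux occur at heights at most $3$, and Proposition~\ref{prop:defl}(1) applies. The case $n=5$ is Proposition~\ref{prop:five}. The other posets are covered by \cite[Theorem~7.1]{MP}.
\end{proof}

For $S_5$ we need a few of the numbers $\gamma_{d,j}$ from Proposition~\ref{prop:defl}.

\begin{lemma}\label{lem:syt}
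For $P=S_5$, we have $\gamma_{d,1}=0$ for $d>9$, and $\gamma_{2,7}=0$, $\gamma_{5,3}=6$, $\gamma_{3,5}=10$.
\end{lemma}
\begin{proof}
If $\pro$ fixes a gapless tableau, then $\mu=\nu$ in every square. By (L), each box labeled $j>1$ covers a box labeled $j-1$. So the largest label is $9$.

If $m=14$ and $\lambda(7,14)=\lambda(0,7)$, then $\lambda^*(0,7)=\lambda(0,7)^\vee$. This contradicts Lemma~\ref{lem:frame} at the box $\bb$.

The last two numbers count standard tableaux of periods $3$ and $5$. For each length $l$, list the shapes $\lambda(i,i+l)$ as a periodic sequence in $i$. In a standard array, neighbors $\mu\ne\nu$ give $\lambda=\mu\cup\nu$. Neighbors $\mu=\nu$ require one more box, covering $\mu\setminus\kappa$.

At $l=3$, the entries are $3$ or $21$, with no two consecutive $21$'s and no four consecutive $3$'s. This leaves one sequence for each period. Now build upward. Choices arise only at $l=5,7,8,10,12$, and a choice is discarded when it leads to equal neighbors that cannot be extended. Up to shift and reversal, one array survives for each period:
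\[
\begin{array}{c|l|l}
l&\text{period }3&\text{period }5\\\hline
3&21,\ 3,\ 3&21,\ 3,\ 21,\ 3,\ 3\\
5&41,\ 41,\ 32&32,\ 32,\ 41,\ 41,\ 41\\
7&43,\ 421,\ 52&421,\ 43,\ 52,\ 52,\ 421\\
8&431,\ 521,\ 53&431,\ 53,\ 53,\ 521,\ 431\\
10&541,\ 532,\ 532&541,\ 541,\ 532,\ 532,\ 532\\
12&543,\ 5421,\ 5421&543,\ 5421,\ 5421,\ 543,\ 5421
\end{array}
\]
The sequences at $l=7$ are not shifts of their reversals. So there are two orbits of each period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Part (3) is \cite[Theorems~1.2 and~1.3]{MP}, and all cases with $k\le2$ are in \cite{RS}. Part (1) follows from Theorem~\ref{thm:rect}, Proposition~\ref{prop:failure} and Lemma~\ref{lem:necessary}.

For part (2), height $3$ is Theorem~\ref{thm:stair}. The cases with $n\ge6$ and $k\ge4$ fail by Proposition~\ref{prop:failure} and Lemma~\ref{lem:necessary}. The posets $S_1$ and $S_2$ are chains, and $S_3$ is a propeller.

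Let $n\in\{4,5\}$. The order is $m$ by Theorem~\ref{thm:order}. Let $m=dN$ with $d\ge2$. The rank sizes of $S_4$ are $1,1,2,2,2,1,1$, and those of $S_5$ are $1,1,2,2,3,2,2,1,1$. Pairing congruent factors in \eqref{eq:proctor} shows that $f_{S_n}^k(\zeta)=0$, except for the following values:
\[
\begin{array}{c|c|l}
n&d&f^k_{S_n}(\zeta)\\\hline
4&7&\binom N1\\[2pt]
4&5&2\binom N2\\[2pt]
5&9&\binom N1\\[2pt]
5&5&N(N-1)^2=2\binom N2+6\binom N3\\[2pt]
5&3&\frac1{12}N(N-1)^2(N-2)^2=\binom N3+8\binom N4+10\binom N5\\[2pt]
5&7&N(N-1)(1-\zeta^3)/(1-\zeta^5)
\end{array}
\]
In the last line $N\ge2$, and $(1-\zeta^3)/(1-\zeta^5)$ is an algebraic unit of modulus different from $1$, hence irrational. So $(S_5,k)$ does not sieve when $7$ divides $m=k+9$.

For $d\neq7$ when $n=5$, and for all $d$ when $n=4$, we compare with Proposition~\ref{prop:defl}(2). We must show that the coefficient of $\binom Nj$ is $\gamma_{d,j}$. For $dj\le2n+2$, this follows by induction on $j$ from sieving at heights at most $3$. For $dj>|S_n|$, both numbers vanish. That finishes $n=4$. For $n=5$, it leaves $dj\in\{13,14,15\}$, where Lemma~\ref{lem:syt} gives the required values.
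\end{proof}

\begin{thebibliography}{GPPSS}

\bibitem[BS]{BS} A.~S.~Buch and M.~J.~Samuel, \emph{$K$-theory of minuscule varieties}, J. Reine Angew. Math. \textbf{719} (2016), 133--171.

\bibitem[CF]{CF} P.~J.~Cameron and D.~G.~Fon-der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. \textbf{16} (1995), 545--554.

\bibitem[DPS]{DPS} K.~Dilks, O.~Pechenik, and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148} (2017), 244--274.

\bibitem[DSV]{DSV} K.~Dilks, J.~Striker, and C.~Vorland, \emph{Rowmotion and increasing labeling promotion}, J. Combin. Theory Ser. A \textbf{164} (2019), 72--108.

\bibitem[GPPSS]{GPPSS} C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P.~Swanson, \emph{Promotion permutations for tableaux}, arXiv:2306.12506.

\bibitem[Ho]{Ho} S.~Hopkins, \emph{Order polynomial product formulas and poset dynamics}, arXiv:2006.01568.

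\bibitem[KK]{KK} M.~Khovanov and G.~Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999), 129--153.

\bibitem[Ki]{Kim} J.~Kim, \emph{Rotation invariant webs for three row flamingo Specht modules}, arXiv:2402.11994.

\bibitem[Ku]{Ku} G.~Kuperberg, \emph{Spiders for rank $2$ Lie algebras}, Comm. Math. Phys. \textbf{180} (1996), 109--151.

\bibitem[MP]{MP} H.~Mandel and O.~Pechenik, \emph{Orbits of plane partitions of exceptional Lie type}, European J. Combin. \textbf{74} (2018), 90--109; arXiv:1712.09180.

\bibitem[PP]{PP} R.~Patrias and O.~Pechenik, \emph{Dynamics of plane partitions: proof of the Cameron--Fon-Der-Flaass conjecture}, Forum Math. Sigma \textbf{8} (2020), e62.

\bibitem[PPS]{PPS} R.~Patrias, O.~Pechenik, and J.~Striker, \emph{Promotion digraphs}, arXiv:2508.10969.

\bibitem[Pe1]{Pe1} O.~Pechenik, \emph{Cyclic sieving of increasing tableaux and small Schr\"oder paths}, J. Combin. Theory Ser. A \textbf{125} (2014), 357--378.

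\bibitem[Pe2]{Pe2} O.~Pechenik, \emph{Promotion of increasing tableaux: frames and homomesies}, Electron. J. Combin. \textbf{24} (2017), Paper 3.50.

\bibitem[Pe3]{Pe3} O.~Pechenik, \emph{Minuscule analogues of the plane partition periodicity conjecture of Cameron and Fon-Der-Flaass}, arXiv:2107.02679.

\bibitem[PPR]{PPR} T.~K.~Petersen, P.~Pylyavskyy, and B.~Rhoades, \emph{Promotion and cyclic sieving via webs}, J. Algebraic Combin. \textbf{30} (2009), 19--41.

\bibitem[Po]{Po} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[Pr]{Pr} R.~A.~Proctor, \emph{Bruhat lattices, plane partition generating functions, and minuscule representations}, European J. Combin. \textbf{5} (1984), 331--350.

\bibitem[RSW]{RSW} V.~Reiner, D.~Stanton, and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A \textbf{108} (2004), 17--50.

\bibitem[Ru]{Ru} D.~B.~Rush, \emph{Quiver bases of Cartan squares of minuscule representations}, arXiv:2609.29475.

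\bibitem[RS]{RS} D.~B.~Rush and X.~Shi, \emph{On orbits of order ideals of minuscule posets}, J. Algebraic Combin. \textbf{37} (2013), 545--569.

\bibitem[SW]{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. \textbf{33} (2012), 1919--1942.

\bibitem[TY]{TY} H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory \textbf{3} (2009), 121--148.

\end{thebibliography}

\end{document}
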